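# Ignition and extinction of flames with stepwise kinetics at arbitrary Lewis number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cauchy problem in $\mathbb R^d$ for the diffusional-thermal combustion system with ignition temperature $0<\theta<1$, reaction order $0\le\alpha\le1$ and inverse Lewis number $\Lambda$. If $\theta<\min\{1,(1+\sqrt\Lambda)/2\}$, every large radial spark ignites a flame of bounded thickness which spreads with positive speed. For $\alpha<1$, a trailing interface follows the ignition interface at bounded distance. If $\Lambda<1$ and $\theta$ is close to $1$, balls of burnt gas of any radius are quenched. Thus large sparks ignite at every ignition temperature exactly when the Lewis number is at most one. The main step is a Liouville theorem for the fast reaction limit, a planar free boundary problem.

## 1. Introduction and Main Results

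In the constant density approximation, the temperature $T$ and the reactant concentration $Y$ of a premixed flame satisfy
$$T_t=\Delta T+W,\qquad Y_t=\Lambda\Delta Y-W,\qquad t>0,\ x\in\mathbb R^d,\tag{1.1}$$
where $1/\Lambda$ is the Lewis number. The fresh mixture is $(T,Y)=(0,1)$ and the adiabatically burnt gas is $(1,0)$. We consider the rates
$$W=F(T)Y^\alpha,\qquad F=0\ \text{ on }[0,\theta],\qquad 0<k\le F\le1\ \text{ on }(\theta,\infty).\tag{1.2}$$
Here $0<\theta<1$, $0\le\alpha\le1$, $F$ is continuous on $(\theta,\infty)$, and $W=0$ where $Y=0$. The two main examples are:

(i) the stepwise kinetics $F=\mathbf 1_{\{T>\theta\}}$ of [4, 6];

(ii) the Arrhenius law with an ignition cut-off, $F=e^{-A/T}\mathbf 1_{\{T>\theta\}}$.

Planar traveling waves of (1.1) were constructed by Berestycki, Nicolaenko and Scheurer [3] for integer orders. For stepwise kinetics and $0<\alpha<1$, Brauner, Roussarie, Shang and Zhang [6] constructed a wave with two free interfaces: the *ignition interface*, where $T=\theta$, and the *trailing interface*, behind which $Y=0$. This wave is unique [16]. For $\alpha=0$ or $1$, cellular and pulsating instabilities of the wave are analyzed in [1, 4, 5].

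These results leave open whether a flame forms at all. If a large ball of gas is heated above $\theta$, does a flame leave it and travel with positive speed?

When $\Lambda=1$ and $T+Y=1$, the system is a scalar equation and the answer is yes, by Kanel' [10] and Aronson and Weinberger [2]; see also [18]. When $\Lambda\ne1$ there is no comparison principle. The large data results that we know for (1.1)–(1.2) are upper bounds, on the temperature [8, 12, 17] and on the burning rate (Kiselev and Ryzhik [11]). The comparison of heat kernels used in [14] gives $T\ge\Lambda^{d/2}(1-Y)$ for $\Lambda<1$, which is useful only if $\theta<\Lambda^{d/2}$. It gives no lower bound for $\Lambda>1$. In the combustion literature it is well known that flames are easier to initiate at small Lewis number [13].

We consider the following data, where $M\ge1$ is fixed.

**Definition 1.1.** A *spark of radius $R$* is a pair of radial functions with $0\le Y_0\le1$, $0\le T_0\le M$ and $T_0+Y_0\ge1$, such that:

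- $T_0$ is nonincreasing in $|x|$, with $T_0>\theta$ for $|x|<R$ and $T_0<\theta$ for $|x|>R$;
- $T_0\ge\theta+1/M$ for $|x|<R-M$, and $(T_0,Y_0)=(0,1)$ for $|x|>R+M$.

This includes a heated ball of fresh gas ($Y_0\equiv1$) and a ball of burnt gas ($T_0=1-Y_0=\mathbf 1_{B_R}$). We shall see that $\{T(t,\cdot)>\theta\}$ is always a ball. Its radius $s(t)$ is the ignition interface. Set
$$\theta_c=\min\Big\{1,\frac{1+\sqrt\Lambda}{2}\Big\}.$$

**Theorem 1.2.** *Let $\Lambda>0$ and $0<\theta<\theta_c$. There exist $R_0,c,C>0$, depending only on $d,\alpha,\Lambda,\theta,k,M$, such that every solution issued from a spark of radius $R\ge R_0$ has the following properties.*

*(i) For all $0\le t'\le t$,*
$$c(t-t')-C\le s(t)-s(t')\le C(t-t'+1).$$

*(ii) The flame has bounded thickness:*
$$T+1-Y\le Ce^{-c(|x|-s(t))}\ \text{ if }|x|\ge s(t),\qquad Y\le Ce^{-c\min\{t,\,s(t)-|x|\}}\ \text{ if }|x|\le s(t).$$
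*Moreover, $(T,Y)\to(1,0)$ locally uniformly as $t\to\infty$.*

*(iii) If $\alpha<1$, then $Y(t,x)=0$ for $t\ge C$ and $|x|\le s(t)-C$. If $\alpha=1$, then $Y>0$ for $t>0$.*

For $\Lambda\ge1$ the theorem covers every $\theta\in(0,1)$. For $\Lambda<1$ a restriction is necessary.

**Theorem 1.3.** *Let $\Lambda<1$. There exist $\theta^*<1$ and $a>0$, depending only on $\Lambda$ and $d$, such that the following holds for $\theta^*<\theta<1$ and every $R>0$. If $T_0=1-Y_0=\mathbf 1_{B_R}$, then $s(t)\le(R-a\sqrt t)_+$ for all $t$. The reaction stops in finite time, and $(T,Y)\to(0,1)$ uniformly.*

Hence Lewis number one is the exact threshold for unconditional ignition. Above it, an adiabatic flame can die however large the spark is, although the traveling wave of [6] exists. Part (iii) of Theorem 1.2 shows that the alternative found in [6], two interfaces if $\alpha<1$ and one if $\alpha=1$, holds for the evolution problem.

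Radial symmetry and the jump of $F$ at $\theta$ are both used in the proofs. For $\Lambda<1$, the value $\theta_c$ is optimal in our Liouville theorem (Subsection 7.2), but we do not decide whether large sparks ignite when $\theta_c\le\theta\le\theta^*$.

The paper is organized as follows. Section 2 shows that there is a single ignition interface. In Section 3 we rescale a flame that stalls for a long time and obtain a solution of a planar free boundary problem. Theorem 3.2 states that this problem has only a trivial solution. Its proof occupies Sections 4 and 5. It borrows two classical ideas: following a nodal domain backward in time, as in Sturm's intersection comparison [15], and the linear behavior of solutions at a one-sided contact point [7]. Theorem 1.2 is proved in Section 6, and Section 7 treats extinction. Appendix A recalls the form of the maximum principle that we use.

## 2. Reduction to a free interface problem

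Write $\sigma=\sqrt\Lambda$ and $Z=1-Y$. Let $G_D$ be the kernel of $\partial_t-D\Delta$, and $G=G_1$. The symbol $*$ denotes convolution in space, and $\star$ convolution in space and time. We speak of $D$-caloric, $D$-subcaloric and $D$-supercaloric functions, omitting $D$ when it equals $1$.

By a solution we mean a radial mild solution with $Y\ge0$. It belongs to $W^{2,1}_{p,\rm loc}$ for $t>0$ and all $p<\infty$. Solutions exist: approximate $F$ and $Y^\alpha$ by Lipschitz functions and pass to the limit. The weak limit of the rates is correct on $\{T\ne\theta,\,Y>0\}$, and it vanishes a.e. on the level sets $\{T=\theta\}$ and $\{Y=0\}$. We do not need uniqueness.

Extend $(T,Y)$ by $(0,1)$ for $t<0$, and put $\mu=W+(1-Y_0)\delta_{t=0}$. Then
$$Z=G_\Lambda\star\mu,\qquad T=G\star\mu+E,\qquad E=G(t)*(T_0+Y_0-1)\in[0,M].\tag{2.1}$$
Also $0\le T-G(t)*T_0\le t$. Since $W\le T/\theta$, we have $T\to0$ as $|x|\to\infty$, locally uniformly in $t$.

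**Lemma 2.1.** *Let $t>0$. If $T(t,x)<\theta$, then $T(t,x')<\theta$ for all $|x'|\ge|x|$. The set $\{T(t,\cdot)>\theta\}$ is a ball $B_{s(t)}$, possibly empty.*

*Proof.* Apply Lemma A.1 to $\theta-T$ in $\{t'>0,\ T<\theta\}$. We obtain a continuous path $\gamma$ with $\gamma(t)=x$ and $|\gamma(0)|>R$, along which $T<\theta$. In the region $\{|x'|\ge|\gamma(t')|\}$ we have $T<\theta$ for small $t'$ and for large $|x'|$. Until it first reaches $\theta$ in this region, $T$ is caloric there. By the strong maximum principle it never does. This proves the first claim.

If $T(t,x)>\theta$, the first claim gives $T\ge\theta$ on $B_{|x|}$ at all nearby times. Since $T$ is supercaloric, $T(t,\cdot)>\theta$ on $B_{|x|}$. ∎

We set $s(0)=R$, and
$$\rho(t)=\sup_{\tau\le t}s(\tau),\qquad q=(1-T/\theta)_+.$$
The function $q$ is subcaloric.

**Lemma 2.2.** *For $t>0$ we have $|\nabla T|\le C(1+t^{-1/2})$, and*
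$$q_t-\Delta q=-\theta^{-1}|\nabla T|\,dS_t\,dt,$$
*where $dS_t$ is the surface measure of $\partial B_{s(t)}$.*

*Proof.* We have $\nabla T=\nabla G(t)*T_0+\int_0^t\nabla G(\tau)*W(t-\tau)\,d\tau$. The part $\tau\le1$ is bounded because $W\le1$. For $\tau\ge1$, substitute $W=Z_t-\Lambda\Delta Z$ and integrate by parts. This leaves bounded boundary terms and $(1-\Lambda)\int_1^t\nabla\Delta G(\tau)*Z(t-\tau)\,d\tau$, whose integrand is $O(\tau^{-3/2})$.

The identity follows by differentiating $q=(1-T/\theta)\mathbf 1_{\{|x|>s(t)\}}$, since $W=0$ outside $B_{s(t)}$. ∎

## 3. The fast reaction limit

### 3.1. Limit flames

In this subsection $x\in\mathbb R$ and $t<1$.

**Definition 3.1.** A *limit flame* consists of an upper semicontinuous function $s(t)\in[-\infty,+\infty]$, a measure $\mu\ge0$, and functions $Y,q$ with values in $[0,1]$, where $q$ is subcaloric. Put
$$\rho(t)=\sup_{\tau\le t}s(\tau),\qquad t_*=\inf\{\rho>-\infty\},\qquad t^*=\sup\{\rho<+\infty\},$$
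$$\mathcal C=\{x>s(t)\},\qquad Z=1-Y,\qquad \hat T=G\star\mu .$$
We require $t_*\le0\le t^*$ and the following properties.

**(L1)** For $t'\le t$, $\rho(t')\le\rho(t)-(t-t')+2$. Moreover $Z+1-q\le Ce^{-c(x-\rho(t))}$.

**(L2)** $Z=G_\Lambda\star\mu$. In the open set $\mathcal C$, we have $\mu=0$, $q$ is caloric, and $\hat T\le\theta(1-q)$.

**(L3)** For $t\le t^*$ and $t'>t$,
$$q(t',\cdot)\le G(t'-t)*\mathbf 1_{(s(t),\infty)},\qquad Y(t',\cdot)\le G_\Lambda(t'-t)*\mathbf 1_{(s(t),\infty)}.$$

**(L4)** If $\Lambda>1$, then for $t>t_*$ there is a bounded caloric function $E\ge0$ such that $T=\hat T+E$ satisfies $q=(1-T/\theta)_+$, and $T\le\theta$ in $\mathcal C$.

Thus $\mathcal C$ is the cold zone, and the reactant is burnt instantly outside it. The interface $s$ may jump, and it may move backward. If $t_*=t^*$, the whole line burns at one instant. The core of the paper is that nothing else can happen.

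**Theorem 3.2.** *If $\theta<\theta_c$, every limit flame satisfies $t_*=t^*=0$.*

### 3.2. Compactness

Let $K_n\to\infty$ and $t_n\ge0$. Consider solutions issued from sparks of radii $R_n\ge K_n^2$, and assume that their functions $\rho=\rho^{(n)}$ satisfy
$$\rho^{(n)}(t+K_n^2)\ge\rho^{(n)}(t)+K_n\qquad\text{for }0\le t\le t_n-K_n^2.\tag{3.1}$$
Let $T_n,Y_n,Z_n,q_n,\mu_n$ be the rescalings under
$$(t,x)\mapsto\big(t_n+K_n^2t,\ \rho^{(n)}(t_n)e_1+K_nx\big).$$
Let $s_n,\rho_n$ be the rescaled radii, normalized by $\rho_n(0)=0$ and equal to $-\infty$ before the initial time.

**Proposition 3.3.** *Along a subsequence, $Y_n$ and $q_n$ converge in $L^1_{\rm loc}$, and $\mu_n$ converges vaguely, on $\{t<1\}$. The limits depend only on $(t,x_1)$ and form a limit flame.*

*Proof.* Compactness follows from Appendix A. The center of symmetry goes to infinity, so balls become half-spaces and the limits depend only on $(t,x_1)$. We may assume that the monotone functions $\rho_n$ converge pointwise. Define
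$$s(t)=\sup\big\{\limsup s_n(\tau_n):\ \tau_n\to t\big\}.$$
By (3.1), $\rho_n(t')\le\rho_n(t)-(t-t')+2$ for $t'\le t\le1$. In particular, $\rho_n(t)$ is the supremum of $s_n$ over $[t-3,t]$. Hence $\rho$ is the right-continuous version of $\lim\rho_n$, and $t_*\le0\le t^*$.

*(L1), (L2), (L4).* Fix $t$. In the region $\{t'\le t,\ x_1>\rho_n(t)+3-(t-t')\}$ there is no reaction and $T_n\le\theta$. Comparison with traveling exponentials gives
$$Z_n(t,x)\le e^{-(x_1-\rho_n(t)-3)/\Lambda},\qquad 1-q_n(t,x)\le e^{-(x_1-\rho_n(t)-3)}.\tag{3.2}$$
This proves (L1). It follows that $G_\Lambda(t-t')*Z(t')\to0$ as $t'\to-\infty$, so Duhamel's formula yields $Z=G_\Lambda\star\mu$.

For large $n$, a compact subset of $\mathcal C$ meets neither the hot balls nor the spark. There $q_n=1-T_n/\theta$ is caloric. The rest of (L2) follows from $T_n\ge G\star\mu_n$ and lower semicontinuity.

If $\Lambda>1$, then $G\le\Lambda^{d/2}G_\Lambda$, so $G\star\mu_n\le\Lambda^{d/2}Z_n$. The same Duhamel argument shows that $G\star\mu_n\to\hat T$. Thus (2.1) gives (L4).

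*(L3).* The bound for $q$ holds because $q_n$ is subcaloric and vanishes on the hot ball at the times $\tau_n$.

For $Y$, fix $t\le t^*$, $x<s(t)$ and a small $\varepsilon>0$. Consider the time, in the original units, during which the hot ball extends beyond $x$:
$$h_n=K_n^2\,\big|\{\tau:\ |\tau-t|<\varepsilon,\ s_n(\tau)>x\}\big|.$$
We claim that $h_n\to\infty$. Suppose that $h_n$ is bounded along a subsequence, and let $U=\{|\tau-t|<\varepsilon,\ x_1>x\}$.

For large $n$, the initial spark does not meet a given compact subset of $U$. Otherwise $T\ge G*T_0$ and $T_0\ge\theta+1/M$ would give $s_n>x$ on a time interval of fixed length. By Lemma 2.2, the mass of $\partial_tq_n-\Delta q_n$ on compact subsets of $U$ is therefore $O((h_n+\sqrt{h_n})/K_n)$.

Hence $q$ is caloric in $U$. For $\tau<t$ it tends to $1$ as $x_1\to\infty$, so $q>0$ in $U$. This contradicts the bound for $q$ at the points $x<x_1<s(t)$, and proves the claim.

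On the ball of rescaled radius $x$, we have $\partial_tY_n\le\Lambda\Delta Y_n-kK_n^2\mathbf 1_{\{s_n>x\}}Y_n$. By comparison, for $\tau\in[t+\varepsilon,t+2\varepsilon]$,
$$Y_n(\tau,\cdot)\le e^{-kh_n}+Ce^{-\ell^2/(C\varepsilon)}$$
at distance $\ell$ inside that ball. Let $n\to\infty$ and propagate this bound by the $\Lambda$-heat flow. Then let $\varepsilon\to0$ and $x\uparrow s(t)$. ∎

### 3.3. Scheme of the proof of Theorem 3.2

For $\Lambda\le1$ we prove $\hat T\ge\theta_cZ$. The cold side of the interface would then be hotter than $\theta$.

For $\Lambda>1$ we compare $q$ with $Y(t,a+\sigma(x-a))$, which solves the same heat equation. At a smooth point of the interface, the balance of fluxes gives $\Lambda Y_x\le\theta q_x$ on the cold side. So the dilated concentration is less steep than $q$ there. We show that this forces $Y\le q$, that is, $T\le\theta Z$, throughout the cold zone.

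The cold zone thus has a deficit of enthalpy $T+Y$. Conservation of enthalpy requires an excess behind the front, and the maximum principle shows that none can be created.

## 4. Some technical lemmata

In Sections 4 and 5 we consider a limit flame with $t_*<t^*$, and we work in $\{t<t^*\}$. By (L1) and upper semicontinuity, a finite value $\rho(t)$ equals $s(\tau)$ for some $\tau\in[t-3,t]$.

### 4.1. The concentration

**Lemma 4.1.** *We have $Y=q=0$ a.e. outside $\mathcal C$. For $t>t_*$, the function $Y(t,\cdot)$ is nondecreasing, with limits $0$ and $1$ at $\mp\infty$. Moreover*
$$Y(t,x)\le Ce^{x-\rho(t-1)},\qquad Y\le\tfrac12\ \text{ a.e. in }\{x<\rho(t)\}.\tag{4.1}$$

*Proof.* For all but countably many $t$, there are times $\tau\uparrow t$ with $s(\tau)\to s(t)$. Then (L3) gives $Y=q=0$ for $x<s(t)$. The limits and (4.1) follow from (L1) and from (L3) at a time when $\rho$ is attained.

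Let $h>0$. The function $Y(t,x)-Y(t,x+h)$ is $\Lambda$-subcaloric in $\{x+h>s(t)\}$. Along a backward path which exits this set, $Y(t,x)\to0$ by (L3). Along a Brownian path which never exits, the difference tends to $0$ by (L1). Lemma A.1 shows that the difference is nonpositive. ∎

In the rest of this section $\Lambda>1$. Then $\hat T\le\sigma Z$, so $T$ is bounded. It is supercaloric and lower semicontinuous for $t>t_*$.

### 4.2. The enthalpy deficit

Define
$$N(t,x)=\int_x^\infty(Z-\hat T)(t,y)\,dy.$$
Then
$$N_x=\hat T-Z,\qquad N_t-N_{xx}=(\Lambda-1)Y_x.\tag{4.2}$$

**Lemma 4.2.** *The function $N$ is bounded, and positive for $t>t_*$. There is $C_1$ such that $N\le C_1Z$ a.e. For every $t>t_*$, there are arbitrarily negative $x$ with $T(t,x)>\theta$.*

*Proof.* By (L1), $N(t',\cdot)$ decays exponentially to the right of $\rho(t')$ and grows at most linearly to its left. Hence $G(t-t')*N(t')\to0$ as $t'\to-\infty$, and
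$$N(t,x)=(\Lambda-1)\int_0^\infty G(\tau)*Y_x(t-\tau)(x)\,d\tau.$$
For $t'>t_*$, $Y_x(t')$ is a probability measure, so $N>0$ for $t>t_*$.

By (L1) and (4.1), this measure has exponential tails outside $J(t')=[\rho(t'-1),\rho(t')]$. Fix $(t,x)$, and let $t-\bar\tau$ be the first time at which $\rho\ge x$, with $\bar\tau=0$ if $\rho(t)<x$. By (L1),
$$\operatorname{dist}\big(x,J(t-\tau)\big)\ge D(\tau):=(|\tau-\bar\tau|-3)_+.$$
Therefore
$$N\le C\int_0^\infty\tau^{-1/2}\big(e^{-D^2/16\tau}+e^{-cD}\big)\,d\tau.$$
This is bounded uniformly in $\bar\tau$, because $(\tau-\bar\tau)^2/\tau\ge(\sqrt\tau-\sqrt{\bar\tau})^2$.

For $x<\rho(t)$, the bound $N\le C_1Z$ now follows from $Z\ge\frac12$. Let $x\ge\rho(t)$. A point $(t-\tau,x-\xi)$ of the support of $\mu$ satisfies $\xi\ge(\tau-2)_+$, so
$$\int_\xi^\infty G_\Lambda(\tau,\eta)\,d\eta\le C\min\{\sqrt\tau,\tau/\xi\}\,G_\Lambda(\tau,\xi)\le CG_\Lambda(\tau,\xi).$$
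Integrating against $\mu$ gives $N\le\int_x^\infty Z\le CZ$.

Finally, $T\ge Z+N_x$. Since $N$ is bounded and $Z(t,-\infty)=1$, the averages of $Z+N_x$ over long intervals far to the left are close to $1>\theta$. ∎

### 4.3. Regularity of the interface

**Lemma 4.3.** *The function $s$ is right-continuous at every $t\in(t_*,t^*)$, and also at $t_*$ if $t_*$ is finite.*

*Proof.* Let $t>t_*$ and $b=\sup\{x:T(t,x)>\theta\}$. This is finite by Lemma 4.2. The set $\{T>\theta\}$ is open and does not meet $\mathcal C$, so
$$b\le s(t),\qquad b\le\liminf_{\tau\to t}s(\tau).\tag{4.3}$$

We claim that $\limsup_{\tau\uparrow t}s(\tau)\le b$. Suppose that $\tau_j\uparrow t$ and $s(\tau_j)>b+3\varepsilon$. Choose a closed interval $I\subset(b-\varepsilon,b)$ on which $T\ge\theta+c$ at times near $t$. Since $T-\theta\ge c\mathbf 1_I-\theta q$ at such times, (L3) gives
$$T(t,\cdot)-\theta\ge G(t-\tau_j)*\big(c\mathbf 1_I-\theta\mathbf 1_{(b+3\varepsilon,\infty)}\big).$$
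The point $b+\varepsilon$ is strictly closer to $I$ than to $b+3\varepsilon$. So the right side is positive there for large $j$, contrary to the definition of $b$.

If $s(t)=b$, then (4.3) and upper semicontinuity show that $s$ is continuous at $t$.

Let $s(t)>b$. By the claim, $T$ and $Y$ solve their heat equations just before time $t$ near any $x>b$. Hence $h=(T+Y)(t^-,\cdot)$ is real analytic on $(b,\infty)$. It tends to $1$ at infinity, so it is not identically $\theta$.

The function $T+Y$ is weakly continuous in time, because its time derivative is $(T+\Lambda Y)_{xx}$. On $(b,s(t))$, (L3) therefore gives $h=T(t^+,\cdot)\ge\theta$. Thus $h>\theta$ there, except at isolated points. Since $T(\tau)\ge G(\tau-t)*T(t^+)$, it follows that $\liminf_{\tau\downarrow t}s(\tau)\ge s(t)$.

At $t=t_*$ the same conclusion holds. Indeed $\hat T+Y$ is weakly continuous in time and equals $1$ before $t_*$, so $T(t_*^+,\cdot)\ge1$ on $(-\infty,s(t_*))$. ∎

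### 4.4. The balance of fluxes at a contact point

**Lemma 4.4.** *Let $t_*<t_0-\delta<t_0<t^*$. Assume that $s\ge0$ on $[t_0-\delta,t_0)$, and that*
$$Y(t,\sigma x)\ge q(t,x)\qquad\text{a.e. in }(t_0-\delta,t_0)\times(0,\delta).$$
*Then $T(t_0,0)>\theta$.*

*Proof.* Let $z$ be either $q(t,x)$ or $Y(t,\sigma x)$. It is bounded and subcaloric, and by (L3) it vanishes for $x<0$ and $t_0-\delta<t<t_0$. Comparison on the half-line gives $0\le z\le Cx_+$ for $t_0-\delta/2<t<t_0$.

Put $P(\tau,x)=xG(\tau,x)/\tau$. The function $\tau\mapsto\int_0^\infty z(t_0-\tau,x)P(\tau,x)\,dx$ is bounded and nondecreasing. Its increments are the integrals of $P$ against the measure $z_{xx}-z_t\ge0$ over $\{x>0\}$, and they tend to $0$ as $\tau\to0$.

Consequently, every limit as $r\to0$ of
$$z_r(t,x)=r^{-1}z(t_0+r^2t,rx)$$
is caloric in $\{t<0,\ x>0\}$ and lies between $0$ and $Cx_+$. By odd reflection and Liouville's theorem, it is a multiple of $x_+$. Along a subsequence we thus have
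$$q_r\to\lambda_1x_+,\qquad Y_r\to\sigma^{-1}\lambda_2x_+,$$
and the hypothesis gives $\lambda_2\ge\lambda_1\ge0$. The rescaled measures $\mu_r=\Lambda\partial_{xx}Y_r-\partial_tY_r$ converge to $\sigma\lambda_2\,dt\,\delta_{x=0}$.

For $x<0$, the function $T-\theta$ is nonnegative and supercaloric. By Lemma 4.2 it is not identically zero at any time. Hopf's lemma gives $T-\theta\ge c|x|$ for $-1<x<0$ and $t_0-\delta/2<t<t_0$. Everywhere, $T-\theta\ge-\theta q$.

Now write Duhamel's formula for $r^{-1}(T-\theta)$ at $(t_0,0)$, starting from the rescaled time $-\tau$, and average over $\tau\in(1,2)$. We have
$$\int_0^\infty xG(\tau,x)\,dx=\int_0^\tau G(\tau',0)\,d\tau'=\sqrt{\tau/\pi}.$$
Hence, along the subsequence,
$$\liminf_{r\to0}\frac{T(t_0,0)-\theta}{r}\ge(c-\theta\lambda_1+\sigma\lambda_2)\int_1^2\sqrt{\tau/\pi}\,d\tau>0.\qquad∎$$

## 5. Proof of Theorem 3.2

We show that $t_*<t^*$ leads to a contradiction.

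### 5.1. Case $0<\Lambda\le1$

Define
$$\phi(\tau,\xi)=\begin{cases}G(\tau,\xi),&\xi\ge0,\\ \sigma G_\Lambda(\tau,\xi),&\xi<0.\end{cases}$$
Then $\phi\le G$, $\phi$ is $C^1$ in $\xi$, and $\int\phi\,d\xi=\theta_c$. Moreover $\phi_\tau-\Lambda\phi_{\xi\xi}=(1-\Lambda)G_{\xi\xi}\mathbf 1_{\{\xi>0\}}$.

Let $(t,x)\in\mathcal C$, so that $Z$ is smooth near this point. Test $\mu=Z_t-\Lambda Z_{xx}$ against $\phi$. By (L1) there is no contribution from $\tau=\infty$, and we find
$$\hat T(t,x)\ge(\phi\star\mu)(t,x)=\theta_cZ(t,x)+(1-\Lambda)\int_0^\infty\!\!\int_0^\infty G_{\xi\xi}(\tau,\xi)\,Z(t-\tau,x-\xi)\,d\xi\,d\tau.$$
On $(0,\infty)$, the function $G_{\xi\xi}(\tau,\cdot)$ has integral zero and changes sign once, from negative to positive. By Lemma 4.1, $Z(t-\tau,x-\xi)$ is nondecreasing in $\xi$. So the inner integral is nonnegative, and $\theta_cZ\le\hat T\le\theta$ in $\mathcal C$.

Thus $Y\ge1-\theta/\theta_c>0$ in $\mathcal C$, while $Y=0$ a.e. outside $\mathcal C$. But for a.e. $t\in(t_*,t^*)$, the function $Y(t,\cdot)$ is in $H^1_{\rm loc}$ and goes from $0$ to $1$. This is a contradiction.

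### 5.2. Case $\Lambda>1$: comparison in the cold zone

**Proposition 5.1.** *We have $Y\le q$ in $\mathcal C$.*

*Proof.* For $t\le t_*$ both functions equal $1$. Fix $(t_2,x_2)\in\mathcal C$ with $t_2>t_*$, and run the backward Brownian motion of Lemma A.1, with $D=1$, from this point. Its position when it exits $\mathcal C$ has at most countably many atoms. Let $a\in(s(t_2),x_2)$ not be one of them. We prove that
$$Y\big(t_2,a+\sigma(x_2-a)\big)\le q(t_2,x_2).$$
Letting $a\uparrow x_2$ then gives the result.

Translate so that $a=0$, and set
$$\varphi(t,x)=Y(t,\sigma x)-q(t,x).$$
This function is subcaloric in $\mathcal C$. Assume that $\varphi(t_2,x_2)>0$.

*Step 1: a path along which $\varphi$ is positive.* Let
$$\mathcal A=\{(t,x)\in\mathcal C:\ s(t)\ge0,\ \varphi(t,x)\le0\}.$$
If $x>s(t)\ge0$, then $\sigma x>s(t)$, so $\varphi$ is smooth near $(t,x)$. Hence $\mathcal A$ is closed in $\mathcal C$. It does not contain $(t_2,x_2)$, because $s(t_2)<0$.

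Apply Lemma A.1 in $\mathcal C\setminus\mathcal A$. On paths that exit through $\mathcal A$, the limit of $\varphi$ is nonpositive. On paths that never exit, it is zero by (L1). So there is a continuous path $\gamma$ which stays in $\mathcal C\setminus\mathcal A$ for $t_1<t\le t_2$, where $t_1$ is finite, and satisfies
$$\gamma(t_1)\le s(t_1),\qquad\gamma(t_1)\ne0,\qquad\limsup_{t\downarrow t_1}\varphi(t,\gamma(t))>0.$$
If $\gamma(t_1)<0$, then $\sigma\gamma(t_1)<s(t_1)$. By (L3), $Y(t,\sigma\gamma(t))\to0$, which is impossible. Hence $s(t_1)\ge\gamma(t_1)>0$.

Let $t_0=\inf\{t>t_1:\ s(t)<0\}$. By Lemma 4.3, $t_1<t_0\le t_2$ and $s(t_0)\le0$. By upper semicontinuity, $s\ge0$ on $[t_1,t_0]$. Since $\gamma$ avoids $\mathcal A$,
$$\gamma(t)>s(t)\ge0,\qquad\varphi(t,\gamma(t))>0\qquad\text{for }t_1<t\le t_0.$$

*Step 2: $\varphi\ge0$ to the left of the path.* The function $-\varphi$ is subcaloric in
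$$\mathcal O=\{t_1<t<t_0,\ s(t)/\sigma<x<\gamma(t)\}.$$
A backward Brownian path can exit $\mathcal O$ in three ways.

- It meets $\gamma$ at a time larger than $t_1$. There $-\varphi<0$.
- It reaches time $t_1$ at a point $x\le\gamma(t_1)\le s(t_1)$. Almost surely $x<s(t_1)$, and then $q\to0$ by (L3).
- It reaches a point $x\le s(t)/\sigma$ at a time $t>t_1$. If $s(t)>0$, then $x<s(t)$, and $q\to0$ by (L3). If $s(t)=0$, then $q\to0$ because $q\le Cx_+$ nearby, as in the proof of Lemma 4.4.

By Lemma A.1, $\varphi\ge0$ in $\mathcal O$. To the left of $\mathcal O$ we have $q=0$ a.e., so $\varphi\ge0$ there too.

*Step 3.* Since $\gamma(t_0)>0$, Lemma 4.4 applies and gives $T(t_0,0)>\theta$. By (4.3), $s(t_0)>0$. This contradicts $s(t_0)\le0$. ∎

### 5.3. Case $\Lambda>1$: end of the proof

By (L2) and Proposition 5.1, $\hat T\le\theta(1-q)\le\theta Z$ in $\mathcal C$. So $N_x\le-(1-\theta)Z$ there. With $C_1$ from Lemma 4.2, put
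$$\delta=\frac{1-\theta}{C_1},\qquad w=N_x+\delta N.$$
Then $w\le0$ a.e. in $\mathcal C$. By Lemma 4.1, $Y=0$ a.e. on $\{w>0\}$, and hence $Y_x=0$ a.e. on that set.

The function $w$ is bounded. Both $w$ and $Y$ belong to $L^2_{\rm loc}(H^1_{\rm loc})$, and by (4.2),
$$w_t-w_{xx}=(\Lambda-1)(Y_{xx}+\delta Y_x).$$
Multiply by $w_+$ times a nonnegative test function. After one integration by parts, all terms containing $Y_x$ vanish. Thus $w_+^2$ is subcaloric. It vanishes for $x>\rho(t)$, so by (L1),
$$w_+^2(t,\cdot)\le C\,G(t-t')*\mathbf 1_{(-\infty,\rho(t'))}\to0\qquad\text{as }t'\to-\infty.$$

Therefore $N_x\le-\delta N$ a.e. Since $N>0$ for $t>t_*$, the function $N$ grows exponentially as $x\to-\infty$. This contradicts Lemma 4.2 and proves Theorem 3.2. ∎

## 6. Proof of Theorem 1.2

We return to solutions of (1.1), with $\theta<\theta_c$.

### 6.1. The flame cannot stall

**Proposition 6.1.** *There is $K\ge M$ such that, if $R\ge K^2$, then*
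$$s(t+K^2)>\rho(t)+K\qquad\text{for all }t\ge0.\tag{6.1}$$

*Proof.* Otherwise (6.1) fails for a sequence of solutions with $K_n\to\infty$ and $R_n\ge K_n^2$. Choose a time of failure $t_n$ at distance less than $K_n^2$ from the infimum of such times. Then (3.1) holds, and Proposition 3.3 provides a limit flame.

By Theorem 3.2, $t_*=t^*=0$. Thus $Y=1$ for $t<0$, and $s(0)=+\infty$ by upper semicontinuity. By (L3), $Y=0$ for $t>0$. Hence $\mu=\delta_{t=0}\,dx$, and
$$\liminf_{n\to\infty}T_n(1,e_1)\ge\liminf_{n\to\infty}(G\star\mu_n)(1,e_1)\ge1>\theta.$$
So (6.1) holds at $t_n$ for large $n$, a contradiction. ∎

### 6.2. Speed and thickness

Fix this $K$ and let $R\ge R_0:=K^2$. By (6.1), $\rho(t)\ge\rho(t')+c(t-t')-C$ for $t'\le t$. The bounds (3.2) now hold at all times, with $K_n=K$.

For $|x|\le\rho(t)$, Lemma 2.2 gives $T\le C(1+\rho(t)-|x|)$ if $t\ge1$, while $T\le M+1$ if $t\le1$. Together with (3.2), this shows that
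$$T(t,x)\le Ce^{-(x_1-\rho(t))/K}\qquad\text{for all }x.$$
Since $T_t\le\Delta T+T/\theta$, comparison with an exponential solution gives $\rho(t+\tau)\le\rho(t)+C(1+\tau)$.

For $t\ge K^2$, (6.1) then yields $s(t)\ge\rho(t)-C$. For $t\le K^2$ the same bound follows from $T\ge G(t)*T_0$. This proves (i), and (3.2) gives the first estimate in (ii).

Let $\ell=s(t)-|x|$ be large, and let $\tau=\min\{t,c_1\ell\}$ with $c_1$ small. By (i), $T>\theta$ on $(t-\tau,t]\times B_{\ell/4}(x)$. There $W\ge kY$, so
$$Y(t,x)\le e^{-k\tau}+Ce^{-c\ell^2/\tau}.$$
This is the second estimate in (ii).

### 6.3. The trailing interface and the burnt state

Let $\alpha<1$. For small $\eta>0$, the function
$$\bar Y(t',x')=\big(\eta\,(|x'-x|^2+t-t')\big)^{1/(1-\alpha)}$$
satisfies $\bar Y_{t'}-\Lambda\Delta\bar Y\ge-k\bar Y^\alpha$. It is at least $1$ on the parabolic boundary of $(t-L,t]\times B_L(x)$, for some fixed large $L$. If $t$ and $s(t)-|x|$ are large, then $T>\theta$ in this cylinder by (i). Comparison gives $Y(t,x)\le\bar Y(t,x)=0$.

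If $\alpha=1$, then $Y\ge e^{-t}G_\Lambda(t)*Y_0>0$. This proves (iii).

It remains to show that $T\to1$. By (ii) and (iii), $Y$ and $W$ tend to $0$ locally uniformly, and so does $T(t+1)-G(1)*T(t)$. The enthalpy $H=T+Y$ satisfies
$$G(1)*(H(t)-1)=G(t+1)*(T_0+Y_0-1)+(\Lambda-1)\int_0^t\Delta G(\tau+1)*Y(t-\tau)\,d\tau.$$
The first term tends to $0$. For $x$ in a compact set, (i) and (ii) bound the integrand by
$$\frac{C}{\tau+1}\Big(e^{-c(t-\tau)}+e^{-c(t-\tau)^2/(\tau+1)}\Big),$$
whose integral is $O(t^{-1/2})$. Hence $T\to1$ locally uniformly, and Theorem 1.2 is proved. ∎

## 7. Lewis number greater than one

### 7.1. Proof of Theorem 1.3

Put $\Phi_D=G_D(t)*\mathbf 1_{\{|x|>R\}}$ and $S=G\star W$. Then
$$T=1-\Phi_1+S,\qquad G_\Lambda\star W=\Phi_\Lambda-Y\le\Phi_\Lambda.$$
Let $a\ge1$ and $\gamma(t)=R-a\sqrt t$. Gaussian tail estimates give, with constants depending only on $d$ and $\Lambda$,
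$$\Phi_\Lambda\le\varepsilon:=Ca^de^{-a^2/4\Lambda}\quad\text{for }|x|\le\gamma(t),$$
$$\Phi_1\ge\delta:=ca^{-1}e^{-a^2/4}\quad\text{for }|x|\ge\gamma(t)-2\sqrt t/a.$$
Let $\theta>\theta^*:=1-\delta/2$. We show that, for $a$ large,
$$T(t,x)<\theta\qquad\text{whenever }|x|\ge\gamma(t),\ 0<t\le R^2/a^2.\tag{7.1}$$

This holds for small $t$, since $S\le t$. Suppose that it first fails at time $t$. Up to that time, $W$ is supported in $\{|x'|\le\gamma(t')\}$. Therefore $V=G_\Lambda\star(W\mathbf 1_{\{t'<t\}})$ is at most $\varepsilon$ on the support of its source. By the maximum principle, $V\le\varepsilon$ everywhere and at all times.

By Lemma 2.1, $T(t,\cdot)\ge\theta$ on $\bar B_r$, where $r=\gamma(t)$. Let $\ell=\min\{r,\sqrt t/a\}$ and $|x_0|=r-\ell$. On $\bar B_\ell(x_0)$ we have $S(t,\cdot)\ge\delta/2$. Applying $G(\ell^2)$, or evaluating at $x_0$ if $\ell=0$, we obtain
$$c\,\delta\le\int_0^t\!\!\int G(\tau,x_0-x')\,W(t',x')\,dx'\,dt',\qquad\tau=t+\ell^2-t'\le2t.$$
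We split this integral in two.

*The part $\tau\ge t/a^2$.* Put $t''=t+2t/\Lambda$. Then $\tau\le\Lambda(t''-t')\le3t$, so
$$G(\tau,\cdot)\le(3a^2)^{d/2}G_\Lambda(t''-t',\cdot).$$
This part is at most $Ca^dV(t'',x_0)\le Ca^d\varepsilon$.

*The part $\tau<t/a^2$.* It is nonempty only if $\ell=r$, and then $x_0=0$. On the support of $W$,
$$|x'|\le r+a(\sqrt t-\sqrt{t'})\le\sqrt\tau+a\tau/\sqrt t\le2\sqrt\tau.$$
So $G(\tau,x')\le CG_\Lambda(\tau,x')$, and this part is at most $CV(t+\ell^2,0)\le C\varepsilon$.

We conclude that $\delta\le Ca^d\varepsilon$. Since $\Lambda<1$, this is false for large $a$, and (7.1) follows.

At time $R^2/a^2$ we thus have $\sup T<\theta$. By the maximum principle, $W=0$ from then on. The integrable functions $T$ and $Z$ then solve heat equations and tend to $0$ uniformly. ∎

### 7.2. Optimality of $\theta_c$ in Theorem 3.2

Let $\Lambda<1$. Take the fresh state for $t<0$. For $t\ge0$, put $s(t)=2\kappa\sqrt t$ and $\eta=x/(2\sqrt t)$, and define
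$$T=\theta\,\frac{\operatorname{erfc}\eta}{\operatorname{erfc}\kappa},\qquad Y=1-\frac{\operatorname{erfc}(\eta/\sigma)}{\operatorname{erfc}(\kappa/\sigma)}\qquad\text{for }\eta>\kappa,$$
$$T=1-(1-\theta)\frac{\operatorname{erfc}(-\eta)}{\operatorname{erfc}(-\kappa)},\qquad Y=0\qquad\text{for }\eta<\kappa.$$
These functions have the same source $\mu$ exactly when $T_x^--T_x^+=\Lambda Y_x^+$ on the interface. This condition reads
$$\theta=\Theta(\kappa):=\frac{\operatorname{erfc}\kappa}{2}\left(1+\sigma e^{\kappa^2(1-1/\Lambda)}\,\frac{\operatorname{erfc}(-\kappa)}{\operatorname{erfc}(\kappa/\sigma)}\right).$$
They then form a limit flame with $t_*=0$ and $t^*=1$. Since $\Theta(0)=\theta_c$ and $\Theta(\pm\infty)=1$, the conclusion of Theorem 3.2 fails for every $\theta\in[\theta_c,1)$.

## Appendix A. About the maximum principle

We refer to [9] for parabolic potential theory. A bounded distributional subsolution of $z_t=D\Delta z$ has a canonical upper semicontinuous representative, which we always use. For supersolutions we use the lower semicontinuous one.

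Such a subsolution belongs to $L^2_{\rm loc}(H^1_{\rm loc})$ and has one-sided weak limits in time. If it is defined for all $x$, then $z(t')\le G_D(t'-t)*z(t)$ for $t'>t$. Uniformly bounded families of subsolutions are precompact in $L^1_{\rm loc}$, and the measures $D\Delta z-z_t$ are locally bounded.

The following form of the maximum principle requires no regularity of the boundary.

**Lemma A.1.** *Let $z$ be bounded and $D$-subcaloric in an open set $\mathcal O$, and let $(t,x)\in\mathcal O$. For $t'\le t$ put $\gamma(t')=x+\sqrt{2D}\,B_{t-t'}$, where $B$ is a standard Brownian motion. Let*
$$t_1=\sup\{t'<t:\ (t',\gamma(t'))\notin\mathcal O\}\in[-\infty,t).$$
*Then*
$$z(t,x)\le\mathbb E\Big[\limsup_{t'\downarrow t_1}z(t',\gamma(t'))\Big].$$

*Proof.* For a path stopped on leaving a compact subset of $\mathcal O$, this is the submartingale property of subcaloric functions [9]. Exhaust $\mathcal O$ by compact sets and apply Fatou's lemma. ∎

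## References

[1] D. Addona, C.-M. Brauner, L. Lorenzi, W. Zhang, *Instabilities in a combustion model with two free interfaces*, arXiv:1807.02462.

[2] D. G. Aronson, H. F. Weinberger, *Multidimensional nonlinear diffusion arising in population genetics*, Adv. Math. 30 (1978), 33–76.

[3] H. Berestycki, B. Nicolaenko, B. Scheurer, *Traveling wave solutions to combustion models and their singular limits*, SIAM J. Math. Anal. 16 (1985), 1207–1242.

[4] I. Brailovsky, P. V. Gordon, L. Kagan, G. Sivashinsky, *Diffusive-thermal instabilities in premixed flames: stepwise ignition-temperature kinetics*, Combust. Flame 162 (2015), 2077–2086.

[5] C.-M. Brauner, L. Lorenzi, M. Zhang, *Stability analysis and Hopf bifurcation at high Lewis number in a combustion model with free interface*, arXiv:1901.01123.

[6] C.-M. Brauner, R. Roussarie, P. Shang, L. Zhang, *Existence of a traveling wave solution in a free interface problem with fractional order kinetics*, arXiv:2010.15685.

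[7] L. Caffarelli, S. Salsa, *A Geometric Approach to Free Boundary Problems*, Amer. Math. Soc., 2005.

[8] P. Collet, J. Xin, *Global existence and large time asymptotic bounds of $L^\infty$ solutions of thermal diffusive combustion systems on $\mathbb R^n$*, Ann. Scuola Norm. Sup. Pisa 23 (1996), 625–642.

[9] J. L. Doob, *Classical Potential Theory and Its Probabilistic Counterpart*, Springer, 1984.

[10] Ya. I. Kanel', *Stabilization of the solutions of the equations of combustion theory with finite initial functions*, Mat. Sb. 65 (1964), 398–413.

[11] A. Kiselev, L. Ryzhik, *An upper bound for the bulk burning rate for systems*, arXiv:nlin/0011042.

[12] J. La, J.-M. Roquejoffre, L. Ryzhik, *A uniform bound for solutions to a thermo-diffusive system*, arXiv:2304.08922.

[13] C. K. Law, *Combustion Physics*, Cambridge University Press, 2006.

[14] R. H. Martin, M. Pierre, *Nonlinear reaction-diffusion systems*, in: Nonlinear Equations in the Applied Sciences, Academic Press, 1992, 363–398.

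[15] H. Matano, *Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation*, J. Fac. Sci. Univ. Tokyo Sect. IA 29 (1982), 401–441.

[16] A. Matson, C.-M. Brauner, P. V. Gordon, *Uniqueness of traveling fronts in premixed flames with stepwise ignition-temperature kinetics and fractional reaction order*, arXiv:2305.03654.

[17] W. Wang, *Uniform bounds for a thermo-diffusive system beyond exponential growth*, arXiv:2609.06741.

[18] A. Zlatoš, *Sharp transition between extinction and propagation of reaction*, J. Amer. Math. Soc. 19 (2006), 251–263.
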